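\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{itheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{{\bf C}}
\newcommand{\R}{{\bf R}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\T}{{\bf T}}
\renewcommand{\P}{{\bf P}}
\newcommand{\Ph}{{\mathbb P}}
\newcommand{\calT}{{\mathcal T}}
\newcommand{\calO}{{\mathcal O}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ph}{ph}
\DeclareMathOperator{\tr}{tr}

\title{Chern classes of phased matroids through density matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
 The phases of the Pl\"ucker coordinates of a complex linear space form a phased matroid, as
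 the signs of those of a real linear space form an oriented matroid.
 Anderson and Davis showed that the Stiefel--Whitney classes survive the passage to oriented
 matroids, using a topological representation theorem that is not available for phases.
 We use the eigenvalues of a Hermitian matrix to settle the complex problem in rank two:
 the Grassmannian of $2$-planes is a retract of the phased Grassmannian, up to weak equivalence.
 In every rank, we construct an integral second Chern class on the Grassmannian over Viro's
 tropical complex hyperfield, with its Euclidean topology.
\end{abstract}

\maketitle

\section*{Introduction}

Oriented matroids of rank $r$ on $n$ elements form a finite space, the MacPhersonian, which was
proposed as a combinatorial substitute for the real Grassmannian~\cite{Mac}.
Recording the signs of the Pl\"ucker coordinates maps the Grassmannian to this space.
Babson showed that the map is a weak equivalence when $r=2$~\cite{Babson}, and Anderson and Davis
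showed that it is surjective in mod~$2$ cohomology for every $r$~\cite{AD02}.
Thus families of oriented matroids have Stiefel--Whitney classes.

Over the complex numbers, signs are replaced by phases.
The resulting phased matroids were studied by Below, Krummeck, and Richter-Gebert~\cite{BKR} and
by Anderson and Delucchi~\cite{ADe}.
In the language of Baker and Bowler~\cite{BB}, they are the matroids over the phase hyperfield
$\Ph$.
Allowing their limits gives the matroids over the tropical phase hyperfield $\Phi$.
For $F=\Ph$ or $\Phi$, Anderson and Davis~\cite{AD19} defined a space $\Gr(r,F^n)$ of these
matroids, with a continuous map
\[
   \ph\ \colon\ \Gr(r,\C^n)\ \longrightarrow\ \Gr(r,F^n)\,,
\]
and they left its topology as an open problem.
The complex counterpart of their theorem would say that the Chern classes come from
$\Gr(r,F^n)$.
For $c_1$ this is clear, as it is pulled back from projective space.
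We prove it for $c_2$ in rank two, in a strong form.

\begin{itheorem}\label{T:phased}
 Let $F$ be $\Ph$ or $\Phi$, and let $r$ be $2$ or $n{-}2$.
 There is a compact polyhedron $K$ having $\Gr(r,\C^n)$ as a retract, such that $\ph$
 extends to a weak homotopy equivalence $K\to\Gr(r,F^n)$.
 In particular, $\ph$ is a split surjection on integral cohomology rings and a split
 injection on homotopy groups.
\end{itheorem}

Here $n$ is arbitrary, and the matroids are not assumed to be realizable.
The proof in~\cite{AD02} attaches a sphere to each oriented matroid by the Folkman--Lawrence
theorem, and no such theorem is available for phased matroids.
We attach a linear subspace instead, after passing to a third space.

That space is the Grassmannian $\calT(r,n)$ over Viro's tropical complex hyperfield~\cite{Viro}.
It is a compact subset of Pl\"ucker space, and we give it the Euclidean topology, which is finer
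than the one used in~\cite{AD19}.
Viro's dequantization defines a homotopy class of maps $\delta\colon\Gr(r,\C^n)\to\calT(r,n)$.

\begin{itheorem}\label{T:tropical}
 For all $r$ and $n$ there is a class in $H^4(\calT(r,n),\Z)$ whose pullback along $\delta$ is the
 second Chern class of the tautological bundle.
 If $r\leq 2$, or $n{-}r\leq2$, or $n\leq 6$, then $\delta$ has a left homotopy inverse.
\end{itheorem}

Both theorems rest on the density matrix $\gamma$ of a unit vector in $\wedge^r\C^n$, which is
familiar from quantum chemistry~\cite{Coleman}.
When the vector is decomposable, $\gamma$ is the orthogonal projection to the corresponding
subspace.
In general, the trace of $\gamma-\gamma^2$ is the sum of the squared moduli of the Pl\"ucker
relations.
The tropical relations bound this trace, and in the cases that we need, the bound keeps the
eigenvalues away from $1/2$.
The eigenvectors for the larger eigenvalues then span the required subspace.
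For the second Chern class it suffices to do this on torus orbits of dimension at most five.
Reading characteristic classes from small torus orbits is an idea of Gelfand and
MacPherson~\cite{GM}.

These results do not settle the problem in all ranks.
We do not construct $c_2$ on $\Gr(r,F^n)$ when $3\leq r\leq n{-}3$, nor $c_3$ on $\calT(r,n)$
outside the cases listed in Theorem~\ref{T:tropical}.
Remark~\ref{R:limit} shows that the eigenvalue $1/2$ does occur in rank four.

Section~\ref{S:one} defines the three Grassmannians and the maps between them.
Section~\ref{S:density} contains our main estimate, on the eigenvalues of $\gamma$.
We deduce Theorem~\ref{T:tropical} in Section~\ref{S:chern}.
In Section~\ref{S:two} we assign moduli to a family of phased matroids of rank two so that it
becomes nearly tropical, which gives Theorem~\ref{T:phased}.

\section{Phased matroids and Grassmannians}\label{S:one}

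Fix $0<r<n$, and write $\Gr$ for $\Gr(r,\C^n)$, embedded in the projective space $\P$ of
$\wedge^r\C^n$.
A vector $p\in\wedge^r\C^n$ has coordinates $p_B$ indexed by the $r$-subsets $B$ of
$\{1,\dotsc,n\}$.
For subsets $I$ and $J$ of sizes $r{-}1$ and $r{+}1$, there is a Pl\"ucker relation
\begin{equation}\label{Eq:Pl}
   R_{I,J}(p)\ :=\ \sum_{j\in J\smallsetminus I}\pm\, p_{I\cup j}\;p_{J\smallsetminus j}\,,
\end{equation}
with the usual signs. We call its summands the \emph{terms} of the relation.
Set $\ph(z):=z/|z|$ for $z\neq0$ and $\ph(0):=0$, and apply $\ph$ to vectors coordinatewise.

\begin{definition}
 A list of complex numbers is \emph{$\Phi$-null} if all are zero, or if no open half plane
 bounded by a line through $0$ contains all its nonzero members.
 It is \emph{$\Ph$-null} if some linear combination with strictly positive coefficients vanishes.
 It is \emph{tropically null} if its members of largest modulus form a $\Phi$-null list.

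 Let $F$ be $\Ph$ or $\Phi$.
 A \emph{Grassmann--Pl\"ucker function} over $F$ is a nonzero vector $\varphi$ with coordinates in
 $S^1\cup\{0\}$ for which the terms of every relation~\eqref{Eq:Pl} are $F$-null.
 The set $\Gr(r,F^n)$ consists of these functions, modulo multiplication by $S^1$.
 The set $\calT=\calT(r,n)$ consists of those $[p]\in\P$ for which the terms of every relation are
 tropically null.
\end{definition}

A $\Ph$-null list is $\Phi$-null.
A $\Phi$-null list cannot have exactly one nonzero member, and if it has exactly two, then their
phases are opposite.
Following~\cite{AD19}, the open sets of $S^1\cup\{0\}$ are the open subsets of $S^1$ and the whole
set. Taking products, subspaces, and quotients gives the topology of $\Gr(r,F^n)$.
This is not Hausdorff, so we replace it by the semialgebraic set
\[
   X_F\ :=\ \{[p]\in\P\mid \ph(p)\mbox{ is a Grassmann--Pl\"ucker function over }F\}\,.
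\]
Note that $\Gr\subset X_\Ph\subset X_\Phi$.

\begin{lemma}\label{L:model}
 There is a compact polyhedron $K\subset X_F$ having $\Gr$ as a subcomplex, such that
 $\ph\colon K\to\Gr(r,F^n)$ is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
 Let $y\mapsto[\varphi(y)]$ be a continuous map from a closed ball $D$ to $\Gr(r,F^n)$.
 The sets $U_B:=\{y\mid\varphi_B(y)\neq0\}$ are open.
 If $m_B\geq0$ are continuous functions on $D$ with $m_B$ positive exactly on $U_B$, then
 $y\mapsto[m_B(y)\varphi_B(y)]$ is a continuous lift to $X_F$.
 A lift over $\partial D$ gives such functions on $\partial D$, namely $|p_B|/\|p\|$.
 Extend each by zero to the closed set $Z_B:=\partial D\cup(D\smallsetminus U_B)$, then to a
 nonnegative continuous function on $D$, and add a nonnegative continuous function whose zero set is
 $Z_B$.
 This extends the lift over $D$, so $X_F\to\Gr(r,F^n)$ is a weak equivalence.

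 Triangulate $\P$ so that $X_F$ and $\Gr$ are unions of open simplices.
 In the barycentric subdivision, let $K$ be the full subcomplex on the barycenters of the simplices
 in $X_F$.
 Shrinking the other barycentric coordinates to zero is a deformation retraction of $X_F$ to $K$.
\end{proof}

Being tropically null is a closed semialgebraic condition, so $\calT$ is a compact polyhedron.
The torus $(\C^*)^n$ multiplies all terms of a relation by the same scalar, and so it acts on
$\calT$.
For $t>0$, the map $S_t(z):=|z|^t\ph(z)$ is multiplicative, and applied to each coordinate it gives a
homeomorphism of $\P$. This is Viro's dequantization~\cite{Viro}.

\begin{lemma}\label{L:deq}
 Every neighborhood of $\calT$ contains $S_t(\Gr)$ for all sufficiently small $t$.
\end{lemma}

\begin{proof}
 Let $p^k$ be decomposable vectors and $t_k\to0$, with $S_{t_k}(p^k)\to x\neq0$.
 By compactness, it suffices to show that $[x]\in\calT$.
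 Otherwise some relation has terms $\zeta_j$ at $x$ whose largest members lie in an open half plane,
 which we rotate to be $\Re\zeta>0$.
 Let $z_j^k$ be the terms at $p^k$, so that $S_{t_k}(z^k_j)\to\zeta_j$.
 If $\zeta_j$ is among the largest, then $\Re z^k_j\geq c|z^k_j|>0$ for large $k$ and a fixed $c>0$.
 If also $|\zeta_i|<|\zeta_j|$, then $z_i^k/z^k_j\to0$.
 Thus $\sum_jz_j^k$ has positive real part for large $k$, while it should vanish.
\end{proof}

Let $\pi\colon U\to\calT$ be the deformation retraction of a regular neighborhood of $\calT$, and set
$\delta:=\pi\circ S_t\colon\Gr\to\calT$ for small $t$.
Its homotopy class depends on neither $t$ nor $U$, as any two regular neighborhoods contain a third.

Write $\T^n$ for the compact torus in $(\C^*)^n$. Its fixed points in $\P$ are the coordinate points.

\begin{lemma}\label{L:rigid}
 A continuous $\T^n$-equivariant map $g\colon\Gr\to\Gr$ that fixes each coordinate point is a
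 homotopy equivalence, and it induces the identity on cohomology.
\end{lemma}

\begin{proof}
 The integral equivariant cohomology of $\Gr$ injects into that of its fixed points and surjects onto
 $H^*(\Gr,\Z)$~\cite{AF}.
 The first fact shows that $g^*$ is the identity on equivariant cohomology, and the second
 that it is the identity on ordinary cohomology.
 As $\Gr$ is a simply connected finite complex, $g$ is a homotopy equivalence by Whitehead's theorem.
\end{proof}

\section{The density matrix of a tropical Pl\"ucker vector}\label{S:density}

Give $\wedge^*\C^n$ its standard Hermitian product, linear in the first argument.
Let $e_1,\dotsc,e_n$ be the standard basis of $\C^n$ and let $\iota_j$ be the adjoint of
$e_j\wedge(\cdot)$.

\begin{definition}
 The \emph{density matrix} $\gamma=\gamma(p)$ of a unit vector $p\in\wedge^r\C^n$ has entries
 $\gamma_{jk}:=\langle\iota_jp,\iota_kp\rangle$.
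 The \emph{defect} of $p$ is $h(p):=\tr(\gamma-\gamma^2)$.
 Both depend only on $[p]$.
\end{definition}

Since $\langle e_j\wedge p,e_k\wedge p\rangle=\delta_{jk}-\gamma_{kj}$, both $\gamma$ and the
transpose of $1-\gamma$ are Gram matrices.
Thus the eigenvalues of $\gamma$ lie in $[0,1]$, and their sum is $r$.
For a unitary matrix $g$ we have $\gamma(gp)=g\gamma(p)g^*$.
In particular, if $p$ is decomposable, then $\gamma$ is the orthogonal projection to the corresponding
subspace.
For homogeneous unit vectors $a$ and $b$, expanding the norm gives
\begin{equation}\label{Eq:mixed}
  \Bigl\|\sum_j \iota_ja\otimes (e_j\wedge b)\Bigr\|^2\ =\
  \tr\gamma(a)-\tr\bigl(\gamma(a)\gamma(b)\bigr)\,.
\end{equation}
When $a=b=p$, the coordinates of the vector on the left are the relations~\eqref{Eq:Pl}, and so
\begin{equation}\label{Eq:defect}
   h(p)\ =\ \sum_{I,J}|R_{I,J}(p)|^2\,.
\end{equation}

Let $\Omega\subset\P$ be the open set where $\gamma$ has $r$ eigenvalues greater than $1/2$ and
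$n{-}r$ eigenvalues less than $1/2$.
Taking the span of the eigenvect, for the $r$ larger eigenvalues, gives a continuous
$\T^n$-equivariant retraction
\[
   \rho\ \colon\ \Omega\ \longrightarrow\ \Gr\,.
\]

For $[p]\in\calT$, the set $M(p):=\{B\mid p_B\neq0\}$ is the set of bases of a matroid, because no
relation has exactly one nonzero term.
The dimension of the torus orbit of $[p]$ is that of the base polytope of $M(p)$, which is $n$ minus the
number of connected components of $M(p)$~\cite{FS}.
Let $\calT_d$ be the closed subset of $\calT$ where this dimension is at most $d$.

\begin{theorem}\label{Th:gap}
 We have $\calT_5\subset\Omega$ for all $r$ and $n$.
 If $r\leq2$ or $n{-}r\leq 2$, then $\calT\subset\Omega$.
\end{theorem}

\begin{example}
 Let $r=2$ and $n=4$, and suppose that every $|p_{ij}|^2$ equals $1/6$.
 The three numbers $p_{12}p_{34}$, $-p_{13}p_{24}$, and $p_{14}p_{23}$ lie on the circle of radius
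 $1/6$, and $[p]\in\calT$ exactly when their convex hull contains its center.
 If they are distinct, then their sum is the orthocenter of a triangle with no obtuse angle, and so it
 has modulus at most $1/6$.
 This sum occurs four times in~\eqref{Eq:defect}, which gives $h(p)\leq1/9$.
 An eigenvalue $1/2$ would by itself contribute $1/4$ to the defect.
\end{example}

In general we need a larger threshold than $1/4$.
When $r=3$ and $n=6$, the next lemma follows from the conditions of Borland and Dennis~\cite{BD}.
Our proof uses the action of $SU(2)$ that appears in skew Howe duality~\cite{Howe}.

\begin{lemma}\label{L:half}
 If $1/2$ is an eigenvalue of $\gamma(p)$, then $h(p)\geq1$.
\end{lemma}

\begin{proof}
 After a unitary change of coordinates, $e_1$ is an eigenvector for $1/2$.
 As $\gamma_{11}=1/2$, we may write $p=(e_1\wedge a+b)/\sqrt2$, where $a$ and $b$ are unit vectors of
 degrees $r{-}1$ and $r$ in the exterior algebra of $V:=e_1^\perp$.
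 The vanishing of $\gamma_{j1}$ says that
 \begin{equation}\label{Eq:orth}
    \langle\iota_jb,a\rangle\ =\ 0\qquad\mbox{for }j=2,\dotsc,n\,.
 \end{equation}
 The restriction of $\gamma$ to $V$ is $(\gamma(a)+\gamma(b))/2$.
 Since $\tr\gamma(a)^2\leq r{-}1$ and $\tr\gamma(b)^2\leq r$,
 \[
   h(p)\ \geq\ \frac14+\frac{2r-1}{4}-\frac12\tr\bigl(\gamma(a)\gamma(b)\bigr)
    \ =\ \frac{1+A}{2}\,,
 \]
 where $A$ is the quantity~\eqref{Eq:mixed}. We must show that $A\geq1$.

 The group $SU(2)$ acts unitarily on $\wedge^*(V\otimes\C^2)=\wedge^*V\otimes\wedge^*V$.
 Up to a sign on each bihomogeneous piece, its raising and lowering operators are
 \[
    E_+\ =\ \sum_j\iota_j\otimes(e_j\wedge\cdot)\qquad\mbox{and}\qquad
    E_-\ =\ \sum_j(e_j\wedge\cdot)\otimes\iota_j\,,
 \]
 and its Weyl element $w$ exchanges the two factors.
 The vector $\psi:=a\otimes b$ has weight $1$, and $A=\|E_+\psi\|^2$.
 Let $\psi_k$ be its component in the sum of the irreducible representations of dimension $2k$.
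 The standard formulas for these representations give
 \[
   \|E_+\psi_k\|^2\ =\ (k^2-1)\|\psi_k\|^2\qquad\mbox{and}\qquad
   E_-\psi_k\ =\ \pm(-1)^k\,k\,w\psi_k\,,
 \]
 where the sign $\pm$ is independent of $k$.
 By~\eqref{Eq:orth},
 \[
   \langle E_-\psi,w\psi\rangle\ =\
   \pm\sum_j\langle e_j\wedge a,b\rangle\langle\iota_jb,a\rangle\ =\ 0\,,
 \]
 and so $\sum_k(-1)^kk\|\psi_k\|^2=0$.
 Since $k^2-1\geq1+(-1)^kk$ for every $k\geq1$, we conclude that
 $A=\sum_k(k^2-1)\|\psi_k\|^2\geq\sum_k\|\psi_k\|^2=1$.
\end{proof}

\begin{lemma}\label{L:sum}
 If $m\geq2$ and $z_1,\dotsc,z_m$ is tropically null, then
 \[
   |z_1+\dotsb+z_m|^2\ \leq\ \frac{(m-2)^2}{m}\,\bigl(|z_1|^2+\dotsb+|z_m|^2\bigr)\,.
 \]
\end{lemma}

\begin{proof}
 We may assume that $1=|z_1|\geq|z_2|\geq\dotsb\geq|z_m|$.
 By Carath\'eodory's theorem, the origin lies in the convex hull of two or three of the members of
 modulus $1$, which we list first.
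 If there are two, then they cancel.
 If there are three, then they divide the circle into arcs of lengths
 $\theta_1,\theta_2,\theta_3\leq\pi$, and
 \[
   |z_1+z_2+z_3|^2\ =\ 3+2\sum_i\cos\theta_i\ =\ 1-8\prod_i\cos\frac{\theta_i}{2}\ \leq\ 1\,.
 \]
 In either case $|z_1+\dotsb+z_m|\leq|z_3|+\dotsb+|z_m|$.
 Now apply the Cauchy--Schwarz inequality, and note that the $m{-}2$ smallest squares make up at most
 the fraction $(m{-}2)/m$ of the total.
\end{proof}

For a unit vector $p$, the numbers $|p_B|^2$ are a probability distribution on $r$-subsets.
Let
\[
   P_d\ :=\ \sum_{|B\smallsetminus B'|=d}|p_B|^2\,|p_{B'}|^2
\]
be the probability that two independent samples are at distance $d$.
An ordered pair $(B,B')$ at distance $d$ equals $(I\cup j,J\smallsetminus j)$ for exactly $d$ triples
$(I,J,j)$ with $j\in J\smallsetminus I$, and each of the corresponding relations has $d{+}1$ terms.
For $[p]\in\calT$, Equation~\eqref{Eq:defect} and Lemma~\ref{L:sum} therefore give
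\begin{equation}\label{Eq:bound}
   h(p)\ \leq\ \sum_{d\geq1}\frac{d(d-1)^2}{d+1}\,P_d\ =\ \frac23P_2+3P_3+\dotsb\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{Th:gap}]
 The closure of a torus orbit is connected and contains a coordinate point, which lies in $\Omega$.
 As $\calT_5$ and $\calT$ are closed and torus-invariant, it suffices to show that $1/2$ is never an
 eigenvalue of $\gamma$ on the set in question.

 If $r\leq2$ or $n{-}r\leq2$, then $P_d=0$ for $d>2$.
 So $h(p)\leq2/3$ by~\eqref{Eq:bound}, and Lemma~\ref{L:half} applies.

 Next let $r=3$ and $n=6$.
 Set $y_B:=|p_B\,p_{B^c}|$, where $B^c$ is the complement of $B$.
 Then $\sum_By_B\leq1$, and so $P_3=\sum_By_B^2\leq\max_By_B$.
 Suppose that this maximum is attained at $B$.
 For $j\in B$, consider the relation with $I=B\smallsetminus j$ and $J=B^c\cup j$.
 Its terms have moduli $y_{I\cup k}$ for $k\in J$, and so the maximum is also attained at
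 $(B\smallsetminus j)\cup k$ for some $k\notin B$.
 The set $B$, these three sets, and the complements of all four are eight distinct sets at which the
 maximum is attained.
 Hence $P_3\leq1/8$, and
 \[
    h(p)\ \leq\ \frac23(1-P_3)+3P_3\ \leq\ \frac{23}{24}\,.
 \]
 Lemma~\ref{L:half} applies again. This covers every case with $n\leq6$.

 Finally, let $[p]\in\calT_5$, so that each connected component of $M(p)$ has at most six elements.
 We claim that $p$ factors over these components.
 Suppose that $M(p)=M_1\oplus M_2$, with the elements of $M_1$ listed first.
 Consider the matrix $(p_{B_1\cup B_2})$, whose rows and columns are indexed by the bases of $M_1$ and
 $M_2$ and whose entries are all nonzero.
 Let $B_1,B_1'$ differ by one exchange, and likewise $B_2,B_2'$.
 The three-term relation on the four exchanged elements has one term equal to zero.
 Its other two terms must cancel, which says that the corresponding $2\times2$ minor vanishes.
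 Any two bases of a matroid are joined by a sequence of exchanges, so the matrix has rank one.
 Thus $p=p_1\wedge p_2$, where $p_i$ is a unit vector supported on $M_i$.

 The relations for $p_1$ are proportional, term by term, to those relations for $p$ in which $I$ and $J$
 both meet the elements of $M_2$ in one fixed basis. They are thus tropically null, as are those for
 $p_2$.
 Furthermore, $\gamma(p)$ is block diagonal with blocks $\gamma(p_1)$ and $\gamma(p_2)$.
 Repeating this, we find that each eigenvalue of $\gamma(p)$ comes from a vector on at most six
 elements whose relations are tropically null. (Loops and coloops contribute $0$ and $1$.)
 None of these eigenvalues is $1/2$.
\end{proof}

\begin{remark}\label{R:limit}
 For large $n$, the set $\calT(4,n)$ does not lie in $\Omega$.
 The vector $p=\sum_Be_B$ lies in $\calT(4,n)$, as it is the sign vector of a totally positive subspace.
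 It equals $\frac12\omega\wedge\omega$ for $\omega:=\sum_{i<j}e_i\wedge e_j$.
 The skew matrix of $\omega$ has the nonzero singular values $\sigma_k=\cot\frac{(2k-1)\pi}{2n}$, each
 twice. Thus the nonzero eigenvalues of $\gamma(p)$ are, each twice and in decreasing order,
 \[
    \lambda_k\ =\ \sigma_k^2\sum_{l\neq k}\sigma_l^2\,\Big/\sum_{l<m}\sigma_l^2\sigma_m^2\,.
 \]
 As $n\to\infty$, the number $\lambda_2$ tends to
 $\frac{384}{9\pi^4}\bigl(\frac{\pi^2}{8}-\frac19\bigr)=0.4917\dotsc$.
 Only two eigenvalues then exceed $1/2$, and so $1/2$ is an eigenvalue somewhere on the closure of the
 orbit of $[p]$.
\end{remark}

\section{The second Chern class of the tropical complex Grassmannian}\label{S:chern}

In low degrees, the cohomology of $\calT$ only sees its small torus orbits.

\begin{lemma}\label{L:skeleton}
 The restriction $H^4(\calT,\Z)\to H^4(\calT_5,\Z)$ is an isomorphism.
\end{lemma}

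\begin{proof}
 For a matroid $M$, let $\calT(M)$ be the locally closed set of those $[p]\in\calT$ with $M(p)=M$.
 Taking logarithms of moduli maps $\calT(M)$ to $\R^M/\R(1,\dotsc,1)$.
 The group $\R_{>0}^n$ preserves phases, and it acts on this vector space through translation by a
 subspace whose dimension $d$ is that of the base polytope of $M$.
 Hence $\calT(M)$ is homeomorphic to $\R^d\times Y$, where $Y$ is the preimage of a complementary
 subspace.
 Its cohomology with compact supports therefore vanishes in degrees less than $d$.

 The set $\calT\smallsetminus\calT_5$ is the union of the sets $\calT(M)$ with $d\geq6$.
 If these are ordered by the number of bases, then each initial union is closed in
 $\calT\smallsetminus\calT_5$.
 The resulting long exact sequences show that
 $H^i(\calT,\calT_5)=H^i_c(\calT\smallsetminus\calT_5)$ vanishes for $i\leq5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:tropical}]
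 Let $\mathcal S$ be the tautological bundle on $\Gr$.
 By Theorem~\ref{Th:gap}, the bundle $\rho^*\mathcal S$ is defined on $\calT_5$.
 By Lemma~\ref{L:skeleton}, its second Chern class is the restriction of a unique class
 $c\in H^4(\calT,\Z)$.

 A class in $H^4(\Gr,\Z)$ is determined by its restrictions to the Schubert surfaces, of which there
 are at most two.
 Each is a coordinate plane $\Pi\subset\P$ spanned by three vectors $e_B$ whose indexing sets are at
 mutual distance $1$.
 On $\Pi$, every relation with more than two terms has only zero terms, while the terms of a two-term
 relation always cancel. Thus $\Pi\subset\calT_2\cap\Gr$.
 The map $S_t$ preserves $\Pi$ and is homotopic to the identity on it, and both $\pi$ and $\rho$ fix
 $\Pi$ pointwise.
 So $\delta^*c$ and $c_2(\mathcal S)$ agree on each $\Pi$, and they are equal.

 In the remaining cases of the theorem, $\calT\subset\Omega$ by Theorem~\ref{Th:gap}, as
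 $\calT=\calT_5$ when $n\leq6$.
 Choose the regular neighborhood $U$ inside $\Omega$.
 Then $\rho\circ\delta$ is homotopic to $\rho\circ S_t$, which is a homotopy equivalence of $\Gr$ by
 Lemma~\ref{L:rigid}. Hence $\delta$ has a left homotopy inverse.
\end{proof}

\section{Structure of phased Grassmannians in rank two}\label{S:two}

We now take $r=2$ and regard vectors as skew matrices.
The relations~\eqref{Eq:Pl} with more than two terms are
\begin{equation}\label{Eq:three}
   p_{ij}p_{kl}\ -\ p_{ik}p_{jl}\ +\ p_{il}p_{jk}\,.
\end{equation}
The moduli of the coordinates of a point of $X_F$ are arbitrary, so Theorem~\ref{Th:gap} does not apply
to it.
We will change these moduli in two steps, continuously in the point.
Let $\Sigma$ be the set of skew matrices $x$ with $\max|x_{ij}|=1$, so that $\P=\Sigma/S^1$.

\begin{definition}
 For $x\in\Sigma$ and $0<s\leq1$, the \emph{truncation} $x^s$ has entry $\ph(x_{ij})$ when
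 $|x_{ij}|\geq s$, and entry $0$ otherwise.
 Let $\calO\subset\Sigma$ consist of those $x$ for which every truncation is a Grassmann--Pl\"ucker
 function over $\Phi$.

 For $x\in\Sigma$, set
 \[
    W_i\ :=\ \max\Bigl(0,\ 2\max_j|x_{ij}|-1\Bigr)\qquad\mbox{and}\qquad
    d_{ij}\ :=\ \min(1,\,2|x_{ij}|)\,,
 \]
 and let $Q(x)$ be the skew matrix with entries $W_iW_j\,d_{ij}\ph(x_{ij})$.
\end{definition}

The truncations of a point of $\calO$ form a chain of phased matroids, so $\calO$ is a model for the
order complex of a topological poset, as in~\cite{AG}.
The map $Q$ is continuous.
It never vanishes, since it leaves unchanged every entry of modulus $1$.

\begin{example}
 Let $n=4$, $x_{12}=1$, and $x_{ij}=t$ for the other pairs $i<j$, where $0<t<1$.
 Then $x\in\calO$.
 The terms of~\eqref{Eq:three} are $t,-t^2,t^2$, so $[x]\notin\calT$.
 If $t\leq1/2$, then $Q(x)=e_1\wedge e_2$.
 If $t\geq1/2$, then the terms for $Q(x)$ are $u,-u,u$, where $u=(2t-1)^2$.
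 In both cases $[Q(x)]\in\calT$.
\end{example}

\begin{lemma}\label{L:Q}
 If $x\in\calO$, then $[Q(x)]\in\calT$.
\end{lemma}

\begin{proof}
 The three terms of~\eqref{Eq:three} for $Q(x)$ share the factor $W_iW_jW_kW_l$.
 So we need only consider indices in the set $E:=\{i\mid W_i>0\}$, and we may drop that factor.

 We first show that
 \begin{equation}\label{Eq:ultra}
    d_{jk}\ \leq\ \max(d_{ij},d_{ik})\qquad\mbox{for distinct } i,j,k\in E\,.
 \end{equation}
 Suppose not, and set $s:=d_{jk}/2\leq1/2$.
 Then $x^s_{jk}\neq0$, while $x^s_{ij}=x^s_{ik}=0$.
 As $i\in E$, there is an index $l$ with $x^s_{il}\neq0$.
 The relation~\eqref{Eq:three} for $x^s$ now has exactly one nonzero term, which is impossible.

 Take four elements of $E$, and label them $i,j,k,l$ so that $d_{ij}$ is the smallest of their six
 distances and $d_{ik}\leq d_{il}$.
 By~\eqref{Eq:ultra}, we have $d_{jk}=d_{ik}$, $d_{jl}=d_{il}$, and $d_{kl}\leq d_{il}$. Therefore
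 \begin{equation}\label{Eq:four}
    d_{ij}d_{kl}\ \leq\ d_{ik}d_{jl}\ =\ d_{il}d_{jk}\,.
 \end{equation}
 If $d_{ik}=0$, then all three terms vanish. Suppose that $d_{ik}>0$, and set $s:=d_{ik}/2$.
 The last two terms of the relation for $x^s$ are nonzero.

 If $d_{ij}<d_{ik}$, then the first term for $x^s$ vanishes, and so the last two are opposite.
 By~\eqref{Eq:four}, the last two terms for $Q(x)$ are opposite and have the largest modulus.

 If $d_{ij}=d_{ik}$, then $d_{ik}$ is also a smallest distance, and~\eqref{Eq:ultra} gives
 $d_{kl}=d_{il}$.
 The three terms for $Q(x)$ then have equal moduli, and their phases are the terms for $x^s$, which are
 $\Phi$-null.
 In each case the terms for $Q(x)$ are tropically null.
\end{proof}

The other step brings a compact family of phased matroids close to $\calO$.
Let $\nu\colon[0,1]\to[0,1]$ be a continuous nondecreasing function with $\nu(0)=0$ and $\nu(1)=1$.
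It gives a continuous map $\Sigma\to\Sigma$, also written $\nu$, which replaces each entry $p_{ij}$
by $\nu(|p_{ij}|)\ph(p_{ij})$.

\begin{lemma}\label{L:nu}
 Let $K\subset X_\Phi$ be compact, with preimage $\widetilde K$ in $\Sigma$.
 For every open set $N\subset\Sigma$ containing $\calO$, there is such a function $\nu$ with
 $\nu(\widetilde K)\subset N$.
\end{lemma}

\begin{proof}
 Given $0<\tau\leq1$ and $\epsilon>0$, there is a number $0<\eta<\tau$ with the following property.
 \begin{itemize}
  \item[$(*)$] If $p\in\widetilde K$ has no entry with modulus in $(\eta,\tau)$, then there is a
    Grassmann--Pl\"ucker function over $\Phi$ with the same support as $p^\tau$ whose entries are within
    $\epsilon$ of those of $p^\tau$.
 \end{itemize}
 Indeed, otherwise there are counterexamples $p$ with $\eta\to0$, which we may assume converge to some
 $q\in\widetilde K$.
 Every entry of $q$ is either zero or of modulus at least $\tau$.
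 Far enough along the sequence, $\ph(q)$ is then a function as required, which is a contradiction.

 For each $m\geq1$, choose $1=\tau_0>\tau_1>\dotsb>\tau_m>0$ successively, so that $(*)$ holds for
 $(\tau,\eta,\epsilon)=(\tau_k,\tau_{k+1},1/m)$.
 Let $\nu_m$ be the piecewise linear function that vanishes on $[0,\tau_m]$ and has
 $\nu_m(\tau_k)=1-k/m$.
 We claim that $\nu_m$ has the desired property when $m$ is large.
 As $\Sigma$ is compact, it suffices to show that if $p_m\in\widetilde K$ and $\nu_m(p_m)\to x$ along a
 subsequence, then $x\in\calO$.

 Fix $0<s\leq1$, and choose $0<s'<s$ so that no $|x_{ij}|$ lies in $[s',s)$.
 For large $m$, no entry of $\nu_m(p_m)$ has modulus in the middle third of $[s',s]$, and that middle
 third contains an interval $[1-\frac{k+1}{m},\,1-\frac km]$.
 Then $p_m$ has no entry with modulus in $[\tau_{k+1},\tau_k]$, and its entries of larger modulus are
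 exactly those in the support of $x^s$.
 The phases of these entries converge to those of $x$.
 By $(*)$, $x^s$ is a limit of Grassmann--Pl\"ucker functions over $\Phi$ with the same support.
 Among lists with a fixed support, being $\Phi$-null is a closed condition, and so $x^s$ is itself such
 a function.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:phased}]
 The duality $p_B\mapsto\pm p_{B^c}$ permutes the relations~\eqref{Eq:Pl} up to sign and commutes with
 $\ph$, so we may assume that $r=2$.

 Let $K\subset X_F\subset X_\Phi$ be the polyhedron of Lemma~\ref{L:model}.
 By Lemma~\ref{L:Q} and Theorem~\ref{Th:gap}, the open set
 $N:=\{x\in\Sigma\mid[Q(x)]\in\Omega\}$ contains $\calO$.
 Choose $\nu$ for $K$ and $N$ as in Lemma~\ref{L:nu}.
 The maps $\nu$ and $Q$ commute with unit scalars and with $\T^n$, and so we obtain a continuous map
 \[
    f\ :=\ \rho\circ Q\circ\nu\ \colon\ K\ \longrightarrow\ \Gr\,.
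 \]
 Its restriction $g$ to $\Gr$ is $\T^n$-equivariant and fixes the coordinate points.
 By Lemma~\ref{L:rigid}, $g$ has a homotopy inverse $g'$.
 The restriction of $g'\circ f$ to $\Gr$ is homotopic to the identity.
 Since $\Gr$ is a subcomplex of $K$, this homotopy extends over $K$, and it ends in a retraction of $K$
 onto $\Gr$.
\end{proof}

\end{document}
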